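\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\vskip .1in\noindent{\bf #1} {\sl #2}\vskip .1in\noindent}
\newcommand{\head}[1]{\vskip .1in\noindent{\bf #1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Area, Morse Index and the Genus of Branched Minimal Surfaces in Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider closed two-sided branched minimal surfaces in a closed Riemannian three-manifold. If such a surface is not a multiple cover, its genus and total branching order are at most $C\,\mathrm{Area}^2(1+\mathrm{Index})$, where $C$ depends only on the manifold. The linear dependence on the index is optimal. We also show that a proper orientable branched minimal surface in $\R^3$ with finite index and quadratic area growth, if not a multiple cover, has finite topology and finitely many branch points.
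\end{abstract}

\section{Introduction}

The subject of this article is the control of the topology of a minimal surface by its area and Morse index when the surface is allowed to have branch points. Let $M$ be a closed Riemannian three-manifold and $\Sigma$ a closed connected Riemann surface of genus $\gamma$. A {\em branched minimal surface} is a nonconstant weakly conformal harmonic map $f:\Sigma\to M$. We write $A$ for its area, $b$ for the sum of the orders of its branch points, and $B$ for its second fundamental form. If $f$ is {\em two-sided}, that is, if it has a global unit normal $\nu$, its {\em Morse index} $I$ is the index of the second variation
\begin{equation}\label{E:Q}
Q(u)=\int_\Sigma\left[|\nabla u|^2-\left(|B|^2+\mathrm{Ric}(\nu,\nu)\right)u^2\right]dA .
\end{equation}

Without branch points, the relation between $\gamma$, $A$ and $I$ is well understood. Chodosh, Ketover and Maximo \cite{CKM} showed that embedded minimal surfaces of bounded area and index have finitely many topological types. Song \cite{So} obtained the estimate $\gamma\le CA(1+I)$, and Caniato \cite{Ca} recently improved it to $\gamma\le C(A+I)$, for embeddings and for orientable two-sided immersions.

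Variational methods for mappings, however, produce branched surfaces \cite{SU}, \cite{Ri}, \cite{CZ}, \cite{GL}, and these theorems do not apply to them. The obstacle can be seen in the Gauss-Bonnet formula
\begin{equation}\label{E:GB}
-\frac1{2\pi}\int_\Sigma K\,dA=2\gamma-2-b .
\end{equation}
The second variation detects curvature, and curvature detects only the difference $2\gamma-b$. Accordingly, the index estimates for branched surfaces in \cite{Ka} and \cite{MP} contain $b$ with a negative sign, and they bound the genus only once $b$ has been bounded. Indeed, there is no local estimate at all. A stable branched surface with boundary can be arbitrarily close to a doubled disk and still have arbitrarily large genus (Remark~4.2).

There is also a global obstacle. Every two-sheeted branched cover of a two-sided stable surface is stable, and these covers have fixed area and unbounded genus. So multiple covers must be excluded.

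\head{Definition.} A branched minimal surface $f$ is {\em simple} if there is no biholomorphism $\varphi$ between two disjoint nonempty open subsets of $\Sigma$ such that $f\circ\varphi=f$.
\vskip .1in\noindent
Every closed branched minimal surface is a holomorphic branched cover of a simple one \cite{GOR}. Our main result says that multiple covers are the only obstacle for closed surfaces.

\stmt{Main Theorem.}{Let $M$ be a closed Riemannian three-manifold. There is a constant $C$, depending only on $M$, such that every simple closed branched minimal surface $f:\Sigma\to M$ has the following properties:
\begin{enumerate}
\item $\displaystyle \gamma+b\le CA\left(A+\int_\Sigma|B|^2dA\right)$.
\item If $f$ is two-sided, then $\gamma+b\le CA^2(1+I)$.
\end{enumerate}}
In particular, simple two-sided branched minimal surfaces of bounded area and index have finitely many topological types and boundedly many branch points. No assumption is made on the metric. The dependence on $I$ cannot be improved, since the Lawson surfaces $\xi_{\gamma,1}\subset S^3$, $\gamma\ge2$, have area less than $8\pi$ \cite{Ku} and index $2\gamma+3$ \cite{KW}. We do not know the optimal power of $A$.

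The closest earlier result is a theorem of Zhang \cite{Zh}, which bounds the genus of a simple closed pseudoholomorphic curve in a compact almost Hermitian manifold by a quadratic function of its area. The Gauss lift of a minimal surface can be viewed as a pseudoholomorphic curve, with area comparable to $A+\int|B|^2$. A bound of that type is therefore quadratic in the total curvature, and so in the index. We do not use Zhang's theorem. To obtain a linear bound we treat the normal and the position of the surface differently.

The same idea gives a finiteness theorem in Euclidean space. By Osserman \cite{Os} and Fischer-Colbrie \cite{FC}, a complete orientable minimal surface in $\R^3$ of finite index is conformally a finitely punctured closed surface. The version of this theorem for branched surfaces assumes that there are finitely many branch points; see \cite{MP}. Proposition~4.1 shows that this assumption holds automatically for simple proper surfaces of quadratic area growth. It also gives the inequality
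$$\gamma\le(d-1)(\Theta-1),$$
where $d$ is the degree of the Gauss map and $\Theta$ is the density at infinity. This has the form of the Castelnuovo-Severi inequality for a curve with two meromorphic functions.

The key idea is to look at pairs of points $(x,y)$ with the same normal. In $\R^3$ these pairs form a complex curve $\Gamma\subset\Sigma\times\Sigma$, on which the difference $f(x)-f(y)$ is again a minimal surface. This is the operation of adding minimal surfaces with a common Gauss map, as in the work of Rosenberg and Toubiana \cite{RT}. The difference surface passes through the origin whenever $\Gamma$ meets the diagonal, which happens at least $2\gamma-2$ times, and the monotonicity formula limits how often it can do so. In a curved manifold there is no such curve. We replace it by a positive current, concentrated where the angle between the two normals is at most a constant times the distance between the two points.

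The article is arranged as follows. After the preliminaries in \S\ref{S:prelim}, we bound the total curvature by area and index in \S\ref{S:index}. The Euclidean case is treated in \S\ref{S:euclid} and serves as a model for \S\ref{S:main}, where we construct the current and prove the Main Theorem. The last two sections extend the theorem to nonorientable surfaces and to surfaces of prescribed mean curvature.

\section{Preliminaries}\label{S:prelim}

We extend the metric $\langle\cdot,\cdot\rangle$ of $M$ complex bilinearly to $TM\otimes\C$ and write $|\cdot|$ for the Hermitian norm. The letters $C$, $C_1$ and $C_2$ denote positive constants depending only on $M$. We use $d^c=i(\bar\partial-\partial)$, so that $dd^c\log|z|=2\pi\delta_0$ on $\C$.

In a local coordinate $z$, the equations for a branched minimal surface are
$$\nabla_{\bar z}f_z=0,\qquad\langle f_z,f_z\rangle=0 .$$
Thus $f_z$ is a holomorphic section of $f^*TM\otimes\C$, for the holomorphic structure defined by $\nabla^{0,1}$. It spans a holomorphic line subbundle ${\bf L}$, which extends over the branch points and consists of null vectors. The line ${\bf L}_x$ determines, and is determined by, the oriented tangent plane at $x$. In particular, a local unit normal $\nu$ and the form $|B|^2dA=|\nabla\nu|^2dA$ are smooth across branch points. Near any point $f$ has the form $\re(az^m)+o(|z|^m)$ in suitable coordinates, with $a$ a nonzero null vector. So the fibers of $f$ are finite.

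The curvature form of the dual bundle ${\bf L}^*$ is the smooth two-form $\kappa=-K\,dA$, and the degree of ${\bf L}^*$ is
$$D=\frac1{2\pi}\int_\Sigma\kappa=2\gamma-2-b .$$
The Gauss equation gives
\begin{equation}\label{E:gauss}
\kappa\ge-C\,dA,\qquad -CA\le D\le C\left(A+\int_\Sigma|B|^2dA\right).
\end{equation}
The monotonicity formula gives
\begin{equation}\label{E:mono}
A\ge1/C,\qquad \mathrm{Area}\left(f^{-1}({\mathcal B}_t)\right)\le CAt^2
\end{equation}
for every ball ${\mathcal B}_t\subset M$ of radius $t>0$.

The Dirichlet integral is conformally invariant, so the form (\ref{E:Q}) is defined on the Sobolev space $H^1(\Sigma)$. Points have zero capacity, so its index is unchanged if we allow only variations supported away from the branch points.

In the closed case, simplicity enters only through the following lemma. We denote the diagonal of $\Sigma\times\Sigma$ by $\Delta$.

\stmt{Lemma 2.1.}{If $f$ is simple, there are only countably many pairs $(x,y)\notin\Delta$ such that $f(x)=f(y)$ and ${\bf L}_x={\bf L}_y$.}
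Proof: Since the fibers of $f$ are finite, only finitely many such pairs involve a branch point. At any other pair, the two sheets are graphs over their common oriented tangent plane. The difference of the two graph functions solves a linear elliptic equation with smooth coefficients, and it vanishes together with its gradient at the origin. By the theorem of Hartman and Wintner \cite{HW}, either the difference vanishes identically or the origin is an isolated zero of its gradient.

In the first case the sheets coincide with the same orientation. This gives a biholomorphism $\varphi$ from a neighborhood of $x$ to a neighborhood of $y$ with $f\circ\varphi=f$, contrary to simplicity. In the second case the pair $(x,y)$ is isolated. The lemma follows.

\section{Total curvature and index}\label{S:index}

The estimate in this section is a standard application of the following theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}. For an annulus ${\mathcal A}=\{r\le\mathrm{dist}(a,\cdot)<R\}$ with $0\le r<R$, put $2{\mathcal A}=\{r/2\le\mathrm{dist}(a,\cdot)<2R\}$. Suppose that $X$ is a metric space in which every ball is precompact and can be covered by $n$ balls of half its radius, and that $\mu$ is a finite nonatomic Radon measure on $X$. Then for each $k\ge1$ there are annuli ${\mathcal A}_1,\dots,{\mathcal A}_k$ such that the $2{\mathcal A}_i$ are disjoint and
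$$\mu({\mathcal A}_i)\ge c\,\mu(X)/k ,$$
where $c>0$ depends only on $n$.

\stmt{Lemma 3.1.}{Every closed two-sided branched minimal surface in $M$ satisfies
$$\int_\Sigma|B|^2dA\le CA(1+I).$$}
Proof: The measure $\mu=f_*(|B|^2dA)$ on $M$ has no atoms. Choose annuli as above with $k=I+1$. Let $u_i$ be the radial function which equals one on ${\mathcal A}_i$ and decreases linearly to zero at the radii $r/2$ and $2R$. (There is no inner cutoff if $r=0$.) By (\ref{E:mono}), the Dirichlet integral of $u_i\circ f$ is at most $CA$. Hence
$$Q(u_i\circ f)\le CA-c\,\mu(M)/(I+1).$$
The functions $u_i\circ f$ are nonzero on disjoint sets, so they are $Q$-orthogonal. At least one of them therefore has $Q\ge0$, and the lemma is proven.

\section{Minimal surfaces in Euclidean space}\label{S:euclid}

We first present the argument in $\R^3$, where there are no error terms. In this section $\Sigma$ is an arbitrary connected Riemann surface and $f:\Sigma\to\R^3$ is a proper branched minimal surface. Its density at infinity is
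$$\Theta=\lim_{R\to\infty}\frac{\mathrm{Area}(\{|f|\le R\})}{\pi R^2},$$
and its index is computed on compactly supported functions. A flat surface with $\Theta<\infty$ is a finite branched cover of a plane, and is the plane itself if it is simple. So we assume that $f$ is not flat.

\stmt{Proposition 4.1.}{Let $f:\Sigma\to\R^3$ be a proper, simple, nonflat branched minimal surface with $\Theta<\infty$, which has finite index or finite total curvature. Then $\Sigma$ is a closed Riemann surface with finitely many points removed, and $f$ has finitely many branch points. The genus $\gamma$ of $\Sigma$ and the degree $d$ of the Gauss map satisfy
$$\gamma\le(d-1)(\Theta-1).$$}
Proof: By monotonicity, the area of the surface in any ball of radius $t$ is at most $\pi\Theta t^2$. If the index is finite, we apply the proof of Lemma~3.1 to the restrictions of $\mu$ to large balls, and find that $\int|B|^2\le C\Theta(1+I)$ with an absolute constant $C$. So in both cases the Gauss map $\nu:\Sigma\to S^2$ has finite energy. We orient $S^2$ so that $\nu$ is holomorphic.

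The function $w=\frac12\log(1+|f|^2)$ is smooth, proper and subharmonic. Its flux through $\{|f|=R\}$ is $2\,\mathrm{Area}(\{|f|\le R\})/(1+R^2)$. Therefore
\begin{equation}\label{E:w}
\int_\Sigma dd^cw=2\pi\Theta,\qquad\int_{\{w\le t\}}|\nabla w|^2dA\le2\pi\Theta\,t .
\end{equation}
Let $\zeta$ be a compactly supported function on $\R$ equal to one near the origin. By (\ref{E:w}), the energy of the cutoff $\zeta(w/j)$ tends to zero as $j\to\infty$. Integrating by parts against these cutoffs, we obtain $\int\nu^*d\beta=0$ for every smooth one-form $\beta$ on $S^2$. So the number of preimages of a point under $\nu$, counted with multiplicity, equals a finite constant $d$ almost everywhere. By lower semicontinuity it is at most $d$ everywhere.

\vskip .1in\noindent
{\em The difference surface.} The equation $\nu(x)=\nu(y)$ defines a complex curve in $\Sigma\times\Sigma$. Let $\Gamma$ be the normalization of the union of its components other than $\Delta$, with projections $p_1,p_2:\Gamma\to\Sigma$. The projections are nonconstant on every component, and almost every point has at most $d-1$ preimages under each. Put
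$$Z=f\circ p_1-f\circ p_2 .$$
This map is harmonic. It is weakly conformal because $\partial(f\circ p_1)$ and $\partial(f\circ p_2)$ take values in the same null line. It does not vanish identically on any component, since otherwise a local branch of $p_2\circ p_1^{-1}$ would contradict simplicity. Hence $\log|Z|$ is subharmonic, and $dd^c\log|Z|$ has an atom of mass at least $2\pi$ at each zero of $Z$.

The function $W=w\circ p_1+w\circ p_2$ is proper and subharmonic on $\Gamma$, with
$$\log|Z|\le W,\qquad\int_\Gamma dd^cW\le4\pi(d-1)\Theta .$$
For $a>1$, the subharmonic function $\max(\log|Z|,aW-j)$ equals $aW-j$ outside a compact set, so its Laplacian has the same total mass as that of $aW$. Letting $j\to\infty$ and then $a\to1$, we conclude that $Z$ has at most $2(d-1)\Theta$ zeros.

Suppose that $\nu$ has local degree $k$ at a point $p$, so that $\nu=z^k$ in suitable coordinates. Then $\Gamma$ has $k-1$ branches through $(p,p)$, and $Z$ has a zero on each. Thus the total ramification of $\nu$ on $\Sigma$ is finite.

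\vskip .1in\noindent
{\em The ends.} By the maximum principle, $|f|$ is unbounded on each component of $\{w>t\}$. For large $R$, such a component contains a point with $|f|=R$, and by monotonicity it has area at least $\pi R^2/4$ in $\{|f|\le3R/2\}$. So $\Sigma$ has at most $9\Theta$ ends.

We claim that $\nu$ has a limit along each end. By (\ref{E:w}), the coarea formula and the Cauchy-Schwarz inequality, there are regular values $t_j\uparrow\infty$ such that the length $\ell_j$ of $\nu|_{\{w=t_j\}}$ tends to zero. Let $G=\{t_j<w<t_k\}$, with $k>j$ and $j$ large. We can cover $\nu(\partial G)$ by finitely many disjoint closed disks whose radii sum to at most $\ell_j+\ell_k$. On the complement of the disks, which is connected, the number of preimages under $\nu|_G$ is constant. This constant is zero because $\nu|_G$ has small area. Hence $\nu$ maps each component of $G$ into one disk. Any two points in a component of $\{w>t_j\}$ lie in one component of $G$ when $k$ is large, so the claim follows.

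Let $E\subset S^2$ be the finite set consisting of these limits and the critical values of $\nu$. Over $S^2\setminus E$ the map $\nu$ is proper and unramified, hence a finite covering. Also $\nu^{-1}(E)$ is finite. It follows that $\Sigma$ is a closed Riemann surface $\overline\Sigma$ minus a finite set, and that $\nu$ extends to $\overline\Sigma$ with degree $d$.

Let $z$ be a coordinate centered at a puncture. The flux of $w$ is bounded, so the means of $w$ over circles are $O(\log(1/|z|))$. Since $w$ is nonnegative and subharmonic, the same bound holds pointwise. Thus $f$ has polynomial growth, and $\partial f$ is meromorphic on $\overline\Sigma$. In particular, $f$ has finitely many branch points. The residues of $\partial f$ are real vectors and its leading coefficients are null, so it has no simple poles. Therefore $|f|$ is comparable to $|z|^{-m}$ at each puncture, for an integer $m\ge1$ which we call the pole order. The sum of the pole orders is $\Theta$.

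\vskip .1in\noindent
{\em The inequality.} We now repeat the count on the compactification of $\Gamma$. By the monotonicity formula, the number of zeros of $Z$ is at most the sum of its pole orders. If $f\circ p_1$ and $f\circ p_2$ have pole orders $m_1,m_2\ge0$ at a point, then $Z$ has pole order at most $\max(m_1,m_2)$ there. The sum of all the numbers $m_1+m_2$ is $2(d-1)\Theta$.

A puncture at which $\nu$ has local degree $k$ gives $k-1$ points with $m_1=m_2\ge1$. At each of these, $\max(m_1,m_2)\le m_1+m_2-1$. So the total ramification of $\nu$ on $\overline\Sigma$, punctures included, is at most $2(d-1)\Theta$. The Riemann-Hurwitz formula gives
$$2\gamma-2+2d\le2(d-1)\Theta,$$
which completes the proof of Proposition~4.1.

\head{Remark 4.2.} The following example shows that the genus cannot be bounded locally. Let $p(z)$ be a polynomial of degree $k$ with simple zeros, all in $|z|<1/4$. On the Riemann surface of $\sqrt p$ over $|z|<1/2$, put $\phi=z^3+\epsilon p^{7/2}$ and
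$$f=\re\left((1-z^2)\phi''+2z\phi'-2\phi,\ i(1+z^2)\phi''-2iz\phi'+2i\phi,\ 2z\phi''-2\phi'\right).$$
Then $2\partial f=(1-z^2,i(1+z^2),2z)\phi'''dz$. So $f$ is a minimal surface with Gauss map $z$, and it has a branch point at each zero of $p$. It is stable because its Gauss image lies in an open hemisphere. For $\epsilon\neq0$ it is simple, because the two sheets over the disk are different. Its genus is at least $(k-2)/2$, and as $\epsilon\to0$ it converges to a doubled piece of Enneper's surface.

\section{Genus and total curvature}\label{S:main}

We return to a simple closed surface $f:\Sigma\to M$. After rescaling the metric, we may assume that the injectivity radius of $M$ exceeds $3$. Let $Y=\Sigma\times\Sigma$, with projections $p_1$ and $p_2$, and put
$$\Omega=p_1^*dA+p_2^*dA,\qquad F=\tfrac12\left(p_1^*\kappa+p_2^*\kappa\right).$$
These are smooth closed $(1,1)$-forms. We have $\Omega\ge0$, and $F\ge-C\Omega$ by (\ref{E:gauss}). For a tangent vector $k=(k_1,k_2)$ of type $(1,0)$ at $(x,y)$, we write
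$$V=df(k_1)\in{\bf L}_x,\qquad W=df(k_2)\in{\bf L}_y,\qquad\|k\|^2=|V|^2+|W|^2 .$$
If $u_{k\bar k}$ denotes the Levi form of a function $u$, the inequality $dd^cu\ge-C\Omega$ means that $2u_{k\bar k}\ge-C\|k\|^2$ for all $k$.

All the error terms below will be multiples of $\Omega$, and none will involve $B$. This is the reason that the final estimate is linear in the total curvature.

\subsection{Two estimates on the product}

Fix a smooth function $\rho$ on $M\times M$ which equals the squared distance where the distance is at most $2$, and is at least $4$ elsewhere. For $\mathrm{dist}(a,a')\le2$, let $P:T_{a'}M\to T_aM$ be parallel transport along the shortest geodesic. We use the same letters for the pullbacks to $Y$ by $f\times f$.

On $\{\rho<4\}\subset Y$ we define a section $q$ of $p_1^*{\bf L}^*\otimes p_2^*{\bf L}^*$ by
$$q(e,e')=\langle e,Pe'\rangle,\qquad e\in{\bf L}_x,\ e'\in{\bf L}_y .$$
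To interpret it, take $e$ and $e'$ of unit length, let $\nu$ be a unit normal at $x$, and write
\begin{equation}\label{E:frame}
Pe'=c_1e+c_2\bar e+c_3\nu,\qquad\hbox{so that}\qquad q(e,e')=c_2,\quad 2c_1c_2+c_3^2=0 .
\end{equation}
The last equation says that $Pe'$ is null. Thus $|q|\le1$ and $|c_3|^2\le2|q|$. The number $|q|^{1/2}$ is comparable to the angle between the lines ${\bf L}_x$ and $P{\bf L}_y$, and $q$ vanishes exactly where they coincide.

\stmt{Lemma 5.1.1.}{On $\{\rho\le1\}$ we have $|\bar\partial q(\bar k)|\le C\rho^{1/2}|q|^{1/2}\|k\|$.}
Proof: The covariant derivative $\nabla P$ on $M\times M$ vanishes on the diagonal, because $P$ is parallel along geodesics issuing from the diagonal in either variable. Since $P$ is an isometry, $H_k=(\nabla_{\bar k}P)P^{-1}$ is skew for $\langle\cdot,\cdot\rangle$, and its norm is at most $C\rho^{1/2}\|k\|$. Extend $e$ and $e'$ to local holomorphic sections of ${\bf L}$. Then
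$$\bar\partial q(\bar k)(e,e')=\langle e,H_kPe'\rangle=\langle e,H_k(c_2\bar e+c_3\nu)\rangle,$$
because $\langle e,H_ke\rangle=0$. The lemma follows from (\ref{E:frame}).

\vskip .1in\noindent
For $0\le\epsilon\le1$ put $h_\epsilon=\frac12\log(\rho+\epsilon)$, and write $h=h_0$. The next lemma replaces the subharmonicity of $\log|Z|$ in \S\ref{S:euclid}.

\stmt{Lemma 5.1.2.}{There is a constant $C_2$ such that the following hold wherever $\rho+\epsilon>0$:
\begin{enumerate}
\item $dd^ch_\epsilon+C_2\Omega\ge0$ at all points where $\rho\ge1$ or $|q|\le8(\rho+\epsilon)$.
\item $(dd^ch_\epsilon+C_2\Omega)\wedge\Omega\ge0$ at all points.
\end{enumerate}}
Proof: Since $f$ is harmonic, $\nabla d(f\times f)(k,\bar k)=0$. So the Levi form of a function pulled back from $M\times M$ is its Hessian evaluated on $(V,W)$ and $(\bar V,\bar W)$. This proves both statements where $\rho\ge1$.

Suppose that $\rho\le1$, and put $v=\exp_{f(x)}^{-1}f(y)$ and $\xi=PW-V$. The function $\rho$ is the integral of the squared speed of the shortest geodesic, parametrized on $[0,1]$. In a parallel frame along this geodesic, the Jacobi field with boundary values $V$ and $W$ has derivative $\xi+O(\rho)\|k\|$. The first and second variation formulae therefore give
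\begin{equation}\label{E:rho}
\partial\rho(k)=2\langle v,\xi\rangle,\qquad\rho_{k\bar k}\ge2|\xi|^2-C\rho\|k\|^2 .
\end{equation}
Multiplying $k$ by a unit complex number, we may assume that $\langle v,\xi\rangle$ is real. Then
$$2|\langle v,\xi\rangle|^2\le2\rho|\re\xi|^2\le\rho\left(|\xi|^2+|\langle\xi,\xi\rangle|\right).$$
Since $V$ and $W$ are null, $|\langle\xi,\xi\rangle|=2|q||V||W|$. Hence
$$2(h_\epsilon)_{k\bar k}=\frac{\rho_{k\bar k}}{\rho+\epsilon}-\frac{|\partial\rho(k)|^2}{(\rho+\epsilon)^2}\ge-\frac{4|q||V||W|}{\rho+\epsilon}-C\|k\|^2 .$$
This proves the first statement. The second involves only vectors $k$ tangent to one of the two factors of $Y$, and for these $|V||W|=0$.

\subsection{A positive current}

We now construct the substitute for the curve $\{\nu(x)=\nu(y)\}$. Recall that a positive $(1,1)$-current is a form with measure coefficients, so it can be restricted to Borel sets. Its product with a continuous nonnegative $(1,1)$-form is a nonnegative measure. Let $S$ be the closed set
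$$S=\{\rho\ge1\}\cup\{\rho\le1,\ |q|\le8\rho\}.$$

\stmt{Proposition 5.2.1.}{There are a constant $C_1$ and a positive $(1,1)$-current $T$ on $Y$ such that:
\begin{enumerate}
\item $\int_YT\wedge\varphi=\int_Y(F+C_1\Omega)\wedge\varphi$ for every smooth closed $(1,1)$-form $\varphi$.
\item $T=C_1\Omega$ on $Y\setminus S$.
\item $T$ gives no mass to points.
\end{enumerate}}
Proof: Where $q\neq0$, let $\vartheta=\nabla q/(2q)$, the connection being the Chern connection of $p_1^*{\bf L}^*\otimes p_2^*{\bf L}^*$. This bundle has curvature form $2F$, so
$$\re\vartheta=\tfrac12d\log|q|,\qquad d\im\vartheta=-F .$$
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $0<\epsilon\le1$, we evaluate $\chi$ and $\chi'$ at
$$t_\epsilon=\tfrac12\log|q|-h_\epsilon .$$
The function $\chi(t_\epsilon)$ is supported in $\{|q|\ge\rho+\epsilon\}\subset\{\rho\le1\}$, so it extends by zero to a smooth function on $Y$. It equals one where $|q|\ge8(\rho+\epsilon)$. Define smooth forms on $Y$ by
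\begin{equation}\label{E:alpha}
\alpha_\epsilon=\chi\im\vartheta+(1-\chi)\,d^ch_\epsilon,\qquad\sigma_\epsilon=F+d\alpha_\epsilon .
\end{equation}
The complex one-form $\theta=\vartheta-2\partial h_\epsilon$ has real part $dt_\epsilon$ and imaginary part $\im\vartheta-d^ch_\epsilon$. Therefore
\begin{equation}\label{E:sigma}
\sigma_\epsilon=(1-\chi)\left(F+dd^ch_\epsilon\right)+\frac i2\,\chi'\,\theta\wedge\bar\theta .
\end{equation}
The first term is at least $-C\Omega$, by (\ref{E:gauss}) and Lemma~5.1.2. Write $\theta=\theta_1+\bar\theta_2$ with $\theta_1$ and $\theta_2$ of type $(1,0)$. The $(1,1)$-part of the second term is
$$\frac i2\,\chi'\left(\theta_1\wedge\bar\theta_1-\theta_2\wedge\bar\theta_2\right),\qquad\hbox{where}\quad\bar\theta_2=\frac{\bar\partial q}{2q}.$$
Where $\chi'\neq0$ we have $|q|\ge\rho$, so Lemma~5.1.1 gives $|\theta_2(k)|\le C\|k\|$. We conclude that
$$T_\epsilon=\sigma_\epsilon^{1,1}+C_1\Omega\ge0$$
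for a constant $C_1$ depending only on $M$.

By Stokes' theorem, each $T_\epsilon$ has the first property in the proposition. Taking $\varphi$ to be a K\"ahler form on $Y$, we see that the mass of $T_\epsilon$ is bounded independently of $\epsilon$. Let $T$ be a weak limit along a sequence $\epsilon\to0$. It is positive and has the first property. On a compact subset of $Y\setminus S$ we have $\chi=1$ and $\sigma_\epsilon=0$ for small $\epsilon$, which gives the second property.

For the third, take holomorphic coordinates $Z=(z,w)$ centered at a given point, and a cutoff $\zeta$ equal to one near $Z=0$. The form $\varphi_t=dd^c\left(\zeta\log(|Z|^2+t)\right)$ is positive in a fixed neighborhood of the origin, and outside that neighborhood it is bounded independently of $t\in(0,1)$. At the origin it equals $t^{-1}dd^c|Z|^2$. Since $\int T\wedge\varphi_t=0$, the mass of $T$ at the origin is $O(t)$, and hence zero. This proves the proposition.

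\subsection{The diagonal}

The curve $\{\nu(x)=\nu(y)\}$ of \S\ref{S:euclid} contained the diagonal with multiplicity one. The current $T$ has the corresponding property. We write $[\Delta]$ for the current of integration over $\Delta$.

\stmt{Lemma 5.3.1.}{The restriction of $T$ to $\Delta$ is $2\pi[\Delta]$.}
Proof: Since $T$ gives no mass to points, it suffices to work near $(p,p)$ when $p$ is not a branch point. Use the same local coordinate in both factors, call the two copies $z$ and $w$, and put $u=z-w$. In this proof the implied constants may depend on $f$ and $p$, but not on $\epsilon$. We compare both terms of $\alpha_\epsilon$ with $d^c\log|u|=\im(du/u)$.

As $f$ is a conformal immersion near $p$, we have $\rho=\lambda(w)^2|u|^2+E$, where $\lambda>0$ and $E$ is smooth and $O(|u|^3)$. So $\rho/|u|^2$ is Lipschitz and bounded away from zero, and
\begin{equation}\label{E:dch}
d^ch=d^c\log|u|+O(1).
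\end{equation}
By dominated convergence, $d^ch_\epsilon=\frac\rho{\rho+\epsilon}\,d^ch$ tends to $d^ch$ in $L^1$.

Next choose a smooth unit section $e$ of ${\bf L}$ and a smooth unit normal $\nu$ near $p$. Define smooth functions $c_1,c_2,c_3$ of $(z,w)$ by (\ref{E:frame}), with $e=e(z)$ and $e'=e(w)$. On the diagonal, $c_1=1$ and $c_3=0$. Since $c_2=-c_3^2/(2c_1)$, we have
$$\vartheta=\frac{dc_3}{c_3}+O(1),\qquad c_3=\langle\nu(z),Pe(w)\rangle .$$
On the diagonal $\nabla P=0$, and $\nabla_{\bar w}e$ lies in ${\bf L}$ because ${\bf L}$ is a holomorphic subbundle. So $\partial c_3/\partial\bar w=0$ there. Since $c_3$ vanishes along the diagonal, $\partial c_3/\partial\bar z=0$ there as well. Thus $c_3$ is a smooth multiple of $u$ plus a smooth function which is $O(|u|^2)$, and
$$u\,dc_3-c_3\,du=O(|u|^2).$$
On the support of $\chi(t_\epsilon)$ we have $|q|\ge\rho$, so that $u/c_3=O(1)$. It follows that
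\begin{equation}\label{E:theta}
\im\vartheta=d^c\log|u|+O(1)\qquad\hbox{on the support of $\chi(t_\epsilon)$.}
\end{equation}

By (\ref{E:alpha}), (\ref{E:dch}) and (\ref{E:theta}), the form $\alpha_\epsilon-d^c\log|u|$ is the sum of a uniformly bounded form and a form tending to zero in $L^1$. Since $dd^c\log|u|=2\pi[\Delta]$, integration by parts gives
$$\int_Y\left(T-2\pi[\Delta]\right)\wedge\varphi=O\left(\|\varphi\|_{L^1}+\|d\varphi\|_{L^1}\right)$$
for smooth $(1,1)$-forms $\varphi$ supported near $(p,p)$. Replace $\varphi$ by $\zeta(u/t)\varphi$, where $\zeta$ is a cutoff on $\C$ with $\zeta(0)=1$. The right-hand side is then $O(t)$. As $t\to0$, the left-hand side tends to the value on $\varphi$ of the restriction of $T-2\pi[\Delta]$ to $\Delta$. So this restriction vanishes, and Lemma~5.3.1 is proven.

\subsection{Proof of the Main Theorem}

By Lemma~5.3.1, the current
$$\tau=T-2\pi[\Delta]$$
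is positive and has no mass on $\Delta$. It plays the role of the curve $\Gamma$. By Proposition~5.2.1, $\int\tau\wedge dd^c\psi=0$ for every smooth function $\psi$ on $Y$.

We claim that $\tau$ has no mass on the set $N=\{\rho=0\}=\{f(x)=f(y)\}$. At a point of $N\cap S$ we have $q=0$, that is, ${\bf L}_x={\bf L}_y$. By Lemma~2.1, $N\cap S$ is the union of $\Delta$ and a countable set, so it carries no mass. On $Y\setminus S$ the current $\tau$ is the smooth form $C_1\Omega$, and $N$ has Lebesgue measure zero because the fibers of $f$ are finite. This proves the claim.

We also have
\begin{equation}\label{E:sub}
\tau\wedge\left(dd^ch+C_2\Omega\right)\ge0\qquad\hbox{on }Y\setminus N .
\end{equation}
On $S$ this follows from the positivity of $\tau$ and the first part of Lemma~5.1.2. Off $S$, where $\tau=C_1\Omega$, it follows from the second part.

We now compare $h$ with the logarithm of the distance to the diagonal, in the manner of Demailly's comparison theorem for Lelong numbers \cite{De}. Let $s$ be the canonical section of the line bundle ${\mathcal O}(\Delta)$ on $Y$. Choose any smooth Hermitian metric on this bundle, and let $\Xi$ be its curvature form. Then $dd^c\log|s|=-\Xi$ off $\Delta$, and
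\begin{equation}\label{E:Xi}
\int_Y\Xi\wedge\varphi=2\pi\int_\Delta\varphi\quad\hbox{for closed $\varphi$},\qquad\int_\Delta\Xi=2\pi(2-2\gamma).
\end{equation}
Fix $0<a<1$ and put $\psi=h-a\log|s|$ on $Y\setminus N$. The quotient $\rho/|s|^2$ is bounded, so $\psi$ tends to $-\infty$ at every point of $N$. Let $\Phi$ be a smooth convex function with $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on $[1,\infty)$. For each $j$ the function $\Phi(\psi+j)$ vanishes near $N$, and so it is smooth on $Y$. By convexity and (\ref{E:sub}),
\begin{multline*}
0=\int_Y\tau\wedge dd^c\Phi(\psi+j)\ge\int_Y\Phi'(\psi+j)\,\tau\wedge(dd^ch+a\Xi)\\
\ge\int_Y\Phi'(\psi+j)\,\tau\wedge(a\Xi-C_2\Omega).
\end{multline*}
As $j\to\infty$, the functions $\Phi'(\psi+j)$ increase to one on $Y\setminus N$, which carries all the mass of $\tau$. Letting also $a\to1$, we obtain
\begin{equation}\label{E:key}
\int_Y\tau\wedge\Xi\le C_2\int_Y\tau\wedge\Omega .
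\end{equation}

Both sides of (\ref{E:key}) can be computed from Proposition~5.2.1 and (\ref{E:Xi}):
\begin{align*}
\int_Y\tau\wedge\Xi&=2\pi\left(2\pi D+2C_1A\right)-4\pi^2(2-2\gamma),\\
\int_Y\tau\wedge\Omega&=2\pi DA+2C_1A^2-4\pi A .
\end{align*}
Hence
$$4\pi^2\left(2\gamma-2+D\right)\le C_2\left(2\pi DA+2C_1A^2\right).$$
The bounds on $D$ in (\ref{E:gauss}) and the lower bound on $A$ in (\ref{E:mono}) now give
$$\gamma\le CA\left(A+\int_\Sigma|B|^2dA\right).$$
Since $b=2\gamma-2-D\le2\gamma+CA$, the first part of the Main Theorem follows. The second part follows from the first and Lemma~3.1.

\section{Nonorientable surfaces}

Let $\Sigma_0$ be a closed connected nonorientable surface with a conformal structure. We call a branched minimal surface $f_0:\Sigma_0\to M$ simple if there is no conformal diffeomorphism $\varphi$ between disjoint nonempty open sets with $f_0\circ\varphi=f_0$.

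The lift $f$ of such a surface to the oriented double cover is simple in our earlier sense. Indeed, suppose that $\varphi$ is a biholomorphism between disjoint open sets of the cover with $f\circ\varphi=f$. The deck transformation is antiholomorphic, so $\varphi$ differs from it at some point. Near that point $\varphi$ descends to a map between disjoint open subsets of $\Sigma_0$, which is impossible.

We can therefore apply the first part of the Main Theorem to $f$. The proof of Lemma~3.1 did not use an orientation, so it applies directly to $f_0$. Thus both parts of the Main Theorem hold for $f_0$, with $\gamma$ replaced by $\dim H_1(\Sigma_0;{\mathbb Z}_2)$.

For a one-sided surface, the second part holds if $I$ is taken to be the index of the two-sided double cover. We have not proven it with the index of the one-sided surface itself.

\section{Prescribed mean curvature}

Suppose that $M$ is oriented and that $H$ is a smooth function on $M$. A {\em branched $H$-surface} is a nonconstant weakly conformal solution of
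$$\nabla_xf_x+\nabla_yf_y=H(f)\,f_x\times f_y,\qquad z=x+iy .$$
For constant $H$, these are the surfaces constructed in \cite{CZ} and \cite{GL}. They are critical points of area modified by a volume term. Their second variation differs from (\ref{E:Q}) by a bounded potential, and we let $I$ be its index. Simplicity is defined as before.

\stmt{Theorem 7.1.}{Both parts of the Main Theorem hold for simple closed branched $H$-surfaces, with a constant depending only on $M$ and $H$.}
Proof: Constants may now depend on $H$. The equation can be written as $\nabla'_{\bar z}f_z=0$, where
$$\nabla'_X=\nabla_X-\frac i2\,H\,X\times(\,\cdot\,)$$
is a connection on $TM\otimes\C$ which preserves $\langle\cdot,\cdot\rangle$. So ${\bf L}$ is a holomorphic subbundle for $\nabla'$. The added term maps tangent vectors to normal vectors, so the Chern connection of ${\bf L}$ is still the Levi-Civita connection of the surface. The estimates (\ref{E:gauss}) and (\ref{E:mono}) hold because $H$ is bounded, and Lemma~3.1 follows as before. Lemma~2.1 also holds, since two sheets with the same oriented tangent plane solve the same graph equation.

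We define $q$ using the parallel transport $P'$ of $\nabla'$ along geodesics, and divide by a constant so that $|q|\le1$. The map $P'$ preserves $\langle\cdot,\cdot\rangle$, it is bounded together with its inverse, and $\nabla'P'=0$ on the diagonal. So the proofs of Lemmas~5.1.1 and~5.3.1 apply with $\nabla'$ and $P'$ in place of $\nabla$ and $P$.

It remains to check Lemma~5.1.2, and this is again immediate where $\rho\ge1$. Where $\rho\le1$, we keep $\xi=PW-V$. The lower bound for $\rho_{k\bar k}$ in (\ref{E:rho}) acquires the additional term
$${\mathcal E}=\left\langle v,\ H(f(y))|W|^2P\nu(y)-H(f(x))|V|^2\nu(x)\right\rangle .$$
Put $R^2=\rho+\epsilon$, write $v=\rho^{1/2}\hat v$ with $\hat v$ a unit vector, and let $m=\langle\hat v,\nu(x)\rangle$. It suffices to prove that
\begin{equation}\label{E:H}
2|\xi|^2-4|\langle\hat v,\xi\rangle|^2+{\mathcal E}\ge-CR^2\|k\|^2
\end{equation}
when $|q|\le8R^2$, and also when $V$ or $W$ vanishes.

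Suppose that $|q|\le8R^2$. Since $P'=P+O(\rho^{1/2})$, the angle between ${\bf L}_x$ and $P{\bf L}_y$ is at most $CR$. Hence $|P\nu(y)-\nu(x)|\le CR$, and by (\ref{E:frame}),
$$\xi=\xi_1e+\xi_2\bar e+\xi_3\nu(x),\qquad|\xi_2|\le CR^2\|k\|,\quad|\xi_3|\le CR\|k\| .$$
Therefore
\begin{align*}
2|\langle\hat v,\xi\rangle|^2&\le\left(\sqrt{1-m^2}\,(|\xi_1|+|\xi_2|)+\sqrt2\,|m||\xi_3|\right)^2\\
&\le\left(1-\frac{m^2}2\right)|\xi_1|^2+CR^2\|k\|^2 .
\end{align*}
Since $\big||V|-|W|\big|\le|\xi|$, we also have
$$|{\mathcal E}|\le CR\,|m||\xi_1|\,\|k\|+CR^2\|k\|^2\le m^2|\xi_1|^2+CR^2\|k\|^2 .$$
These two inequalities give (\ref{E:H}).

If $W=0$, then $|\xi|^2-2|\langle\hat v,\xi\rangle|^2=m^2|V|^2$ and $|{\mathcal E}|\le CR|m||V|^2$, so (\ref{E:H}) holds with no condition on $q$. The case $V=0$ is symmetric. The rest of \S\ref{S:main} now applies without change, and Theorem~7.1 is proven.

\end{document}
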